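\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}

\title{Hot spots of the nonlocal Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, under the nonlocal Neumann condition, a nonconstant bounded function with bounded fractional Laplacian never attains its maximum on the boundary. Hence the hot spots property fails in every bounded Lipschitz domain, for every order $s\in(0,1)$. We use this to answer a question of Bobkov and Parini: the first nontrivial eigenfunctions of the ball are antisymmetric, for every $s$ and in every dimension. We also locate the peaks of least energy solutions of the fractional Lin--Ni--Takagi problem. Their distance from the boundary is comparable to the diffusion length, and they select a maximum point of the nonlocal mean curvature if $s<1/2$, and of the classical one if $s=1/2$.
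\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hot spots and the nonlocal Neumann condition}

When an insulated body relaxes to thermal equilibrium, its temperature profile is eventually dictated by a Neumann eigenfunction, and one expects the hottest and the coldest points to end up on the wall. A similar tendency appears in pattern formation: in models of chemotaxis, stationary aggregates of low energy sit on the wall of the container.

The first expectation is the hot spots conjecture of Rauch, according to which the first nontrivial Neumann eigenfunction has its extrema on the boundary, see~\cite{BB99}. It holds, for instance, in balls and in triangles~\cite{JM20}, and the counterexamples in~\cite{BW99,dDP24} require carefully designed domains. The second is a theorem of Ni and Takagi~\cite{NT91,NT93}. For subcritical $p$ and small $\e$, a least energy Neumann solution of $-\e^2\Delta u+u=u^p$ has its peak on the boundary, near a point of maximal mean curvature.
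\medskip

This paper deals with the same questions for long-range diffusion, with the Neumann condition of Dipierro, Ros-Oton and Valdinoci~\cite{DRV17}. Let $n\ge1$, $s\in(0,1)$ and $K(z):=|z|^{-n-2s}$. Omitting the normalising constant, we write $\Ds u(x):=\pv\int_{\R^n}(u(x)-u(y))K(x-y)\,dy$. In a bounded Lipschitz open set $\Omega\subset\R^n$, the problem is
\begin{equation}\label{eq:P}
\begin{cases}
\Ds u=f&\text{in }\Omega,\\[2pt]
\displaystyle\int_\Omega\big(u(z)-u(y)\big)K(z-y)\,dy=0&\text{for }z\notin\overline\Omega.
\end{cases}
\end{equation}
Set $Q_\Omega:=\R^{2n}\setminus(\Omega^c)^2$ and
\[
\E_\Omega(u,\eta):=\frac12\iint_{Q_\Omega}\big(u(x)-u(y)\big)\big(\eta(x)-\eta(y)\big)K(x-y)\,dx\,dy,\qquad \E_\Omega(u):=\E_\Omega(u,u).
\]
The functions $u\colon\R^n\to\R$ for which $N_\Omega(u):=\E_\Omega(u)+\|u\|^2_{L^2(\Omega)}$ is finite form a Hilbert space $H^s_\Omega$. Given $f\in L^2(\Omega)$, a \emph{solution} of~\eqref{eq:P} is a function $u\in H^s_\Omega$ with $\E_\Omega(u,\eta)=\int_\Omega f\eta$ for all $\eta\in H^s_\Omega$. Variations supported outside $\overline\Omega$ give the exterior equation in the form
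\begin{equation}\label{eq:ext}
u(z)=\frac1{\kappa_\Omega(z)}\int_\Omega u(y)K(z-y)\,dy,\qquad\text{where }\ \kappa_\Omega(z):=\int_\Omega K(z-y)\,dy.
\end{equation}
The choice $f=\mu u$ produces a sequence of eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\cdots$, see~\cite{DRV17}.
\medskip

Our starting point is an idea of Badran, Dipierro and Valdinoci~\cite{BDV25}. They found that free boundary critical points of the fractional perimeter satisfy a geometric counterpart of~\eqref{eq:ext}, and they obtained rigidity by moving the exterior point to the two ends of its range. At infinity the equation becomes a condition on averages~\cite[Theorem~1.8]{BDV25}. Near $\partial\Omega$, a contribution of one sign diverges and nothing can balance it, which rules out sticking from outside~\cite[Theorem~1.17]{BDV25}. We apply this reasoning to the nonnegative function $\sup u-u$.

\subsection{Hot spots never lie on the boundary}

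Write $d(x):=\dist(x,\partial\Omega)$. The exterior equation forces $\sup u-u$ to be at least a multiple of $d^{2s}$ just outside $\Omega$. Seen from a boundary point, this profile is not integrable against $K$. The consequence is the following.

\begin{theorem}\label{thm:hot}
Let $s\in(0,1)$, let $\Omega\subset\R^n$ be a bounded Lipschitz open set and let $A>0$. There exists $\delta>0$, depending only on $s$, $\Omega$ and $A$, with the following property.

Let $u$ be a bounded solution of~\eqref{eq:P}, let $M$ and $m$ be its essential supremum and its average in $\Omega$, and assume that $f\le A(M-m)$. Then
\[
u\le M-\delta(M-m)\quad\text{a.e. in }\{x\in\R^n:\dist(x,\Omega^c)<\delta\}.
\]
\end{theorem}

Thus the nonlocal version of Rauch's conjecture fails in every domain, in both of its usual formulations.

\begin{corollary}\label{cor:heat}
Let $s$ and $\Omega$ be as above. Every nonconstant eigenfunction $u$ satisfies
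\[
\min_\Omega u<\liminf_{x\to\partial\Omega}u(x)\le\limsup_{x\to\partial\Omega}u(x)<\max_\Omega u.
\]
If $u(t)$ is the Neumann heat flow of a nonconstant datum in $L^2(\Omega)$ and $t_0>0$, there is a compact subset of $\Omega$ containing all the maximum and minimum points of $u(t)$ for all $t\ge t_0$.
\end{corollary}

\begin{remark}
The divergence is logarithmic, and the bound on $f$ cannot be relaxed to $f\le C(1+|\log d|)$. Indeed, take $0\not\equiv\xi\in C^\infty_c(\Omega)$ with $\xi\ge0$, set $u:=-\xi$ in $\Omega$ and extend $u$ by~\eqref{eq:ext}. Then $u$ is maximal in a whole inner collar of $\partial\Omega$. Outside $\Omega$ we have $|u|\le C\min\{d,1\}^{2s}$, so $|f|\le C(1+|\log d|)$.
\end{remark}

The same logarithm appears in the kernel obtained by Abatangelo~\cite{Aba20} after eliminating the exterior values, on which the boundary regularity theory of~\cite{AFR23} is built. Related phenomena are the oscillating solutions on the half-line found in~\cite{DRVW25} and the interior high spots of a sloshing problem~\cite{KK09}. The proofs of Theorem~\ref{thm:hot} and Corollary~\ref{cor:heat} are in Section~\ref{sec:hot} and use no boundary regularity of solutions.

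\subsection{The first eigenfunctions of the ball}

Bobkov and Parini~\cite[Question~(Q)]{BP26} asked whether every first nontrivial eigenfunction of the ball is antisymmetric with respect to a hyperplane through the centre. By spectral stability they proved this for $s$ sufficiently close to $1$. The Dirichlet analogue is the conjecture of Ba\~nuelos and Kulczycki, established in~\cite{FFTW21}. We answer the question in full.

\begin{theorem}\label{thm:ball}
Let $n\ge1$, $s\in(0,1)$ and $\Omega=B_1$. Then $\mu_1$ has multiplicity $n$, and its eigenspace is
\[
\Big\{\phi(|x|)\,\frac{x\cdot e}{|x|}\ :\ e\in\R^n\Big\}
\]
for a function $\phi$ which is positive in $(0,1)\cup(1,+\infty)$.
\end{theorem}

The difficulty is to exclude radial eigenfunctions, and we do so for general nonlinearities. Given $g\in C^1(\R)$ and a bounded solution of~\eqref{eq:P} with $f=g(u)$, let
\[
\Q_u(\psi):=\E_\Omega(\psi)-\int_\Omega g'(u)\psi^2.
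\]
We call $u$ \emph{stable} if $\Q_u\ge0$ on $H^s_\Omega$.

\begin{theorem}\label{thm:index}
Let $n\ge1$, $s\in(0,1)$ and $g\in C^1(\R)$. Let $u$ be a bounded, radial, nonconstant solution of~\eqref{eq:P} in $B_1$ with $f=g(u)$.

Then $\Q_u$ is negative definite on an $(n+1)$-dimensional space of functions with compact support in $B_1$.
\end{theorem}

In particular, each nonzero radial Neumann eigenvalue is strictly larger than the $(n+1)$-th Dirichlet eigenvalue. For the classical Laplacian, the lowest of them equals this Dirichlet eigenvalue. We also obtain, in the ball, the nonlocal form of the theorem of Casten--Holland and Matano~\cite{CH78,Mat79}.

\begin{corollary}\label{cor:stable}
Let $n\ge2$, $s\in(0,1)$ and $g\in C^1(\R)$. Every bounded stable solution of~\eqref{eq:P} in $B_1$ with $f=g(u)$ is constant.
\end{corollary}

These results are proved in Section~\ref{sec:ball}. Truncated derivatives serve as test functions, as in the Dirichlet arguments of~\cite{AP04,FFTW21}. The new obstacle is that the exterior values of $u$ enter with no known sign. Theorem~\ref{thm:hot} removes it, because it allows us to cut $u$ along an interior sphere of global extrema.

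\subsection{Spikes and the nonlocal mean curvature}

Let now $n\ge2$ and $1<p<\frac{n+2s}{n-2s}$, and consider
\begin{equation}\label{eq:LNT}
\e^{2s}\Ds u+u=u^p\quad\text{in }\Omega,
\end{equation}
with the exterior condition in~\eqref{eq:P}. A \emph{least energy solution} is a nonnegative minimiser in $H^s_\Omega$ of $\big(\e^{2s}\E_\Omega(u)+\|u\|_{L^2(\Omega)}^2\big)/\|u\|_{L^{p+1}(\Omega)}^2$, normalised so as to solve~\eqref{eq:LNT}. Minimisers exist by compact embedding.

This problem was studied in~\cite{Che18,GT}, and its critical version in the half-space in~\cite{CTW26,DDPV26}. In~\cite{GT} the maximum is asserted to lie on $\partial\Omega$ for small $\e$. The next result shows that this holds only asymptotically.

\begin{theorem}\label{thm:distance}
Let $s\in(0,1)$, let $\Omega$ be bounded and of class $C^2$, and let $u_\e$ be a least energy solution of~\eqref{eq:LNT}.

Then, for small $\e$, the maximum of $u_\e$ is attained in $\Omega$, and every maximum point $x_\e$ satisfies $c\e\le d(x_\e)\le C\e$, with $c,C>0$ independent of $\e$.
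\end{theorem}

For $s<1/2$, the nonlocal mean curvature of order $2s$ at $P\in\partial\Omega$ is (see~\cite{CRS10})
\[
\mathcal H^{2s}_\Omega(P):=\pv\int_{\R^n}\big(\chi_{\Omega^c}(y)-\chi_\Omega(y)\big)K(P-y)\,dy.
\]
This quantity, which depends on the whole shape of $\Omega$, decides where the spike goes.

\begin{theorem}\label{thm:curv}
In the setting of Theorem~\ref{thm:distance}, let $P_0$ be a limit point of $x_\e$ as $\e\searrow0$.

If $s<1/2$, then $P_0$ maximises $\mathcal H^{2s}_\Omega$ on $\partial\Omega$. If $s=1/2$, then $P_0$ maximises the classical mean curvature of $\partial\Omega$, taken positive for balls.
\end{theorem}

Theorems~\ref{thm:distance} and~\ref{thm:curv} are proved in Sections~\ref{sec:distance} and~\ref{sec:curv}. As in del Pino and Felmer~\cite{dPF99}, we use the same limit profile in the upper and in the lower energy bound, so its uniqueness is not needed.

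\begin{remark}
We do not identify $P_0$ when $s>1/2$. In that range short-range interactions also contribute to the leading correction of the energy, and we have not determined the sign of the resulting coefficient. All the other results cover every $s\in(0,1)$.
\end{remark}

The rest of the paper contains the proofs. We use the fractional Sobolev and Rellich theorems, which apply because $N_\Omega$ controls the norm of $H^s(\Omega)$, and the following interior estimates, see~\cite{FR24}. If $u\in L^\infty(\R^n)$ and $\Ds u=f\in L^\infty(B_1)$, then $\|u\|_{C^\alpha(B_{1/2})}\le C(\|u\|_\infty+\|f\|_\infty)$ for $\alpha<2s$. If moreover $f\in C^\alpha(B_1)$, with $\alpha$ and $\alpha+2s$ positive and not integers, then $u\in C^{\alpha+2s}(B_{1/2})$. By iteration, a bounded solution with $f=g(u)$ and $g\in C^1$ is locally $C^\alpha$ in $\Omega$ for all $\alpha<1+2s$, and satisfies the equation pointwise.

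\section{The exterior equation and proofs of Theorem~\ref{thm:hot} and Corollary~\ref{cor:heat}}\label{sec:hot}

We first record what~\eqref{eq:ext} says near the boundary and far from it.

\begin{lemma}\label{lem:kernel}
Let $\Omega$ be a bounded Lipschitz open set of diameter $\ell$, and let $z\notin\overline\Omega$. Then
\begin{equation}\label{eq:kappa}
c\,d(z)^{-2s}\le\kappa_\Omega(z)\le C\,d(z)^{-2s}\qquad\text{if }d(z)\le2\ell.
\end{equation}
If $U\ge0$ satisfies~\eqref{eq:ext}, then
\begin{equation}\label{eq:far}
\frac c{|\Omega|}\int_\Omega U\le U(z)\le\frac C{|\Omega|}\int_\Omega U\qquad\text{if }d(z)\ge\ell.
\end{equation}
Finally, if $x\in\Omega$ and $d(x)\le t\le r\le\ell$, then
\begin{equation}\label{eq:log}
\int_{\Omega^c\cap B_r(x)\cap\{d>t\}}d(z)^{2s}K(x-z)\,dz\ge c\log\frac rt-C.
\end{equation}
The positive constants $c$ and $C$ do not change under rigid motions and dilations of $\Omega$.
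\end{lemma}

\begin{proof}
The upper bound in~\eqref{eq:kappa} follows from $\Omega\subset B_{d(z)}(z)^c$. The lower bound follows from $|\Omega\cap B_{2d(z)}(z)|\ge c\,d(z)^n$, a consequence of the interior cone condition. If $d(z)\ge\ell$, any two values of $K(z-\cdot)$ in $\Omega$ have ratio at most $2^{n+2s}$, which gives~\eqref{eq:far}.

Let $x_0\in\partial\Omega$ be nearest to $x$. There is $a\in(0,1/2)$, independent of $x_0$, such that $\Omega^c$ contains a cone of vertex $x_0$, opening $a$ and radius $a\ell$ on which $d(z)\ge a|z-x_0|$. At the points of this cone with $t/a<|z-x_0|<ar$ we have $d(z)>t$ and $|x-z|\le2|z-x_0|<r$. There the integrand in~\eqref{eq:log} is at least $c|z-x_0|^{-n}$, and~\eqref{eq:log} follows in polar coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hot}]
The claim is trivial for constant $u$, so we may normalise $M-m=1$. The function $U:=M-u$ is nonnegative, has average $1$ in $\Omega$ and satisfies~\eqref{eq:ext}. By~\eqref{eq:kappa} and~\eqref{eq:far},
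\begin{equation}\label{eq:lower}
U\ge c_0\min\{d,1\}^{2s}\quad\text{in }\Omega^c,
\end{equation}
with $c_0=c_0(s,\Omega)>0$. By~\eqref{eq:log} we can fix $t\in(0,1)$ so small that
\begin{equation}\label{eq:t}
\frac{c_0}2\int_{\Omega^c\cap\{t<d<1\}}d(z)^{2s}K(x-z)\,dz\ge A+2\qquad\text{for all $x\in\Omega$ with $d(x)\le t$.}
\end{equation}

Take $\xi\in C^\infty_c(\Omega,[0,1])$ equal to $1$ in $\Omega\cap\{d\ge t\}$ and to $0$ in $\{d\le t/2\}$. For $0<\tau\le\frac12\min\{1,c_0t^{2s}\}$, set
\[
h:=\tau(1-\xi)-U.
\]
We will show that $h_+=0$ when $\tau$ is small.

Let $\varrho(x):=(1+|x|)^{-n-2s}$. Since $\xi$ vanishes outside $\Omega$ and $h_+\in H^s_\Omega$ is bounded, we have $\E_\Omega(\xi,h_+)=\int_{\R^n}h_+\Ds\xi$, where $|\Ds\xi|\le C_1\varrho$. Testing~\eqref{eq:P} with $h_+$, we obtain
\begin{equation}\label{eq:up}
\E_\Omega(h,h_+)=\int_\Omega fh_+-\tau\E_\Omega(\xi,h_+)\le(A+C_1\tau)\int_\Omega h_++C_1\tau\int_{\Omega^c}\varrho\,h_+.
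\end{equation}
On the other hand, $(h(x)-h(z))(h_+(x)-h_+(z))\ge h_+(x)h_-(z)+h_+(z)h_-(x)$. Discarding the pairs in $\Omega\times\Omega$, we find
\[
\E_\Omega(h,h_+)\ge\int_\Omega h_+(x)\int_{\Omega^c}h_-(z)K(x-z)\,dz\,dx+\int_{\Omega^c}h_+(z)\int_\Omega h_-(x)K(x-z)\,dx\,dz.
\]
Note that $h_-\ge U-\tau$. By~\eqref{eq:lower}, it follows that $h_-\ge\frac{c_0}2d^{2s}$ in $\Omega^c\cap\{t<d<1\}$. Since $h_+$ vanishes in $\Omega\cap\{d\ge t\}$, we can apply~\eqref{eq:t} to the first term. In the second term we use $\int_\Omega h_-\ge|\Omega|/2$ and $K(x-z)\ge c\varrho(z)$. Hence
\begin{equation}\label{eq:down}
\E_\Omega(h,h_+)\ge(A+2)\int_\Omega h_++c_1\int_{\Omega^c}\varrho\,h_+.
\end{equation}

If $C_1\tau<\min\{1,c_1\}$, then~\eqref{eq:up} and~\eqref{eq:down} force $h_+=0$. Thus $U\ge\tau$ wherever $\xi=0$, and the theorem holds with $\delta:=\min\{\tau,t/2\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heat}]
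Formula~\eqref{eq:ext} gives the extension of least energy of a function on $\Omega$. Therefore $\E_\Omega$, evaluated on these extensions, is a Dirichlet form on $L^2(\Omega)$. Call $L\ge0$ the associated operator. The Sobolev inequality $\|u\|^2_{L^q(\Omega)}\le CN_\Omega(u)$, valid for some $q>2$, implies that $e^{-tL}$ is bounded from $L^2(\Omega)$ to $L^\infty(\Omega)$ for all $t>0$, see~\cite[Section~2.4]{Dav89}. So eigenfunctions are bounded, hence continuous in $\Omega$, and the first claim follows from Theorem~\ref{thm:hot} applied to $\pm u$.

For the second claim we may assume that $u(0)$ has zero average. Let $\mu$ be the lowest eigenvalue occurring in its expansion. For $t\ge t_0$,
\[
\|u(t)\|_{L^2(\Omega)}\ge ce^{-\mu t}\quad\text{and}\quad\|u(t)\|_\infty+\|Lu(t)\|_\infty\le C\|u(t-t_0/2)\|_{L^2(\Omega)}\le Ce^{-\mu t}.
\]
Since the average is zero, $\|u(t)\|_{L^2(\Omega)}^2\le2|\Omega|\,\|u(t)\|_\infty\sup_\Omega(\pm u(t))$ for either sign. Thus $\sup_\Omega(\pm u(t))\ge ce^{-\mu t}$, and Theorem~\ref{thm:hot} applies to $\pm u(t)$ with $A$ independent of $t$.
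\end{proof}

\section{Radial solutions and proofs of Theorems~\ref{thm:ball} and~\ref{thm:index} and Corollary~\ref{cor:stable}}\label{sec:ball}

In this section $\Omega=B_1$, $\E:=\E_{B_1}$ and $r:=|x|$. Radial functions are identified with their profiles. We write $\bar y:=(-y_1,y_2,\dots,y_n)$ and note that
\begin{equation}\label{eq:refl}
K^*(x,y):=K(x-y)-K(x-\bar y)>0\qquad\text{if }x_1,y_1>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By Theorem~\ref{thm:hot}, the maximum and the minimum of $u$ over $\R^n$ are both attained in $B_1$. They cannot both be attained at the origin. Replacing $u$ by $-u$ and $g(t)$ by $-g(-t)$ if necessary, which does not change $\Q_u$, we may assume that
\[
u(b)=M:=\sup_{\R^n}u\qquad\text{for some }b\in(0,1).
\]
In particular $u'(0)=u'(b)=0$. We split $u-M=V-W$, where
\[
V:=(u-M)\chi_{B_b}\le0\qquad\text{and}\qquad W:=(M-u)\chi_{B_b^c}\ge0.
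\]
Then
\begin{equation}\label{eq:V}
\Ds V=g(u)-\Psi\quad\text{in }B_b,\qquad\text{where }\Psi:=K*W.
\end{equation}
The function $\Psi$ is smooth and radial in $B_b$. Since $W>0$ outside $B_1$ and
\[
\Delta K(z)=(n+2s)(2+2s)|z|^{-n-2s-2}>0,
\]
we have $\Delta\Psi>0$ in $B_b$. Therefore $\Psi'>0$ in $(0,b)$.

It follows that $V\not\equiv0$, as otherwise~\eqref{eq:V} would make $\Psi$ constant. Since $V\le0=V(b)$, the function $\varphi:=(u')_+\chi_{(0,b)}$ is not identically zero. Define
\[
\psi_0:=\varphi(r),\qquad\psi_i:=\varphi(r)\frac{x_i}r\quad(1\le i\le n),\qquad w:=\partial_1V=u'(r)\chi_{(0,b)}(r)\frac{x_1}r.
\]
By interior regularity and $u'(0)=u'(b)=0$, these functions belong to $C^\alpha(\R^n)$ for some $\alpha\in(s,1)$. They are supported in $\overline{B_b}$, so they lie in $H^s(\R^n)$, and on them $\E$ agrees with $\E_{\R^n}$.

Differentiating~\eqref{eq:V}, we get
\[
\Ds w=g'(u)w-\Psi'(r)\frac{x_1}r\quad\text{in }\mathcal D'(B_b).
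\]
We test this with $(\varphi(r)-\tau)_+x_1/r$, which has compact support in $B_b$. As $\tau\searrow0$, these functions stay bounded in $C^\alpha$ and converge uniformly to $\psi_1$, hence also in $H^s(\R^n)$. By monotone convergence in the last term,
\begin{equation}\label{eq:neg}
\E(w,\psi_1)-\int_{B_1}g'(u)\psi_1^2=-\int_{B_b}\Psi'(r)\varphi(r)\frac{x_1^2}{r^2}\,dx<0.
\end{equation}

The functions $\psi_1$ and $\widetilde\psi:=\psi_1-w$ are odd in $x_1$ and nonnegative in $\{x_1>0\}$, and their product vanishes. By~\eqref{eq:refl},
\[
\E(\psi_1,\widetilde\psi)=-2\iint_{\{x_1,y_1>0\}}\psi_1(x)\widetilde\psi(y)K^*(x,y)\,dx\,dy\le0.
\]
Thus $\E(\psi_1)\le\E(w,\psi_1)$, and~\eqref{eq:neg} gives $\Q_u(\psi_1)<0$. By symmetry, $\Q_u(\psi_i)<0$ for $1\le i\le n$.

Finally, $\psi_0$ is the Euclidean norm of $(\psi_1,\dots,\psi_n)$, so the triangle inequality gives $\Q_u(\psi_0)\le\sum_{i=1}^n\Q_u(\psi_i)<0$. The functions $\psi_0,\dots,\psi_n$ are mutually $\Q_u$-orthogonal by parity, and their span is the required space.
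\end{proof}

Once radial eigenfunctions are excluded, a standard reflection argument identifies the eigenspace, compare~\cite{BP26}.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
If $\mu>0$ has a radial eigenfunction, Theorem~\ref{thm:index} with $g(t)=\mu t$ and the min-max principle give $\mu_1\le\mu_n<\mu$. Hence the eigenspace $\mathcal V$ of $\mu_1$ contains no nonzero radial function.

Let $0\ne u\in\mathcal V$ be odd in $x_1$, and set $\hat u:=\operatorname{sgn}(x_1)|u|$. Then
\[
\E(u)-\E(\hat u)=2\iint_{Q_{B_1}\cap\{x_1,y_1>0\}}\big(|u(x)u(y)|-u(x)u(y)\big)K^*(x,y)\,dx\,dy.
\]
Since $\hat u$ has zero average and the same $L^2(B_1)$ norm as $u$, the left-hand side is nonpositive. So, up to a sign, $u\ge0$ in $B_1\cap\{x_1>0\}$. By~\eqref{eq:ext} and~\eqref{eq:refl}, $u>0$ in $\{x_1>0\}\setminus\overline{B_1}$. Also $u>0$ in $B_1\cap\{x_1>0\}$, because at a zero $x$ in this set we would have
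\[
0=\Ds u(x)=-\int_{\{y_1>0\}}u(y)K^*(x,y)\,dy<0.
\]
In particular, two such eigenfunctions cannot be orthogonal. The elements of $\mathcal V$ which are odd in $x_1$ therefore form a space of dimension at most one.

For $n=1$ this proves the theorem, since even functions are radial. For $n\ge2$, the space $\mathcal V$ is $O(n)$-invariant. It is therefore a direct sum of spaces $\{\phi(r)Y(x/r):Y\in\mathcal Y_k\}$, where $\mathcal Y_k$ denotes the spherical harmonics of degree $k$. We have excluded $k=0$. For $k\ge2$, the harmonic $\operatorname{Im}(x_2+ix_1)^k$ is odd in $x_1$ and changes sign in $\{x_1>0\}$, so these degrees do not occur either. Thus there is exactly one summand, it has $k=1$, and its profile can be chosen positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
By Theorem~\ref{thm:index}, it suffices to show that a nonradial solution $u$ is unstable. For such $u$ there are rotations $O_k\to\operatorname{Id}$ with $u\circ O_k\ne u$. Let $w_k$ be $u\circ O_k-u$ divided by its norm in $L^2(B_1)$. Then $w_k$ has zero average and $\E(w_k)=\int_{B_1}c_kw_k^2$, where the difference quotients $c_k$ of $g$ are uniformly bounded and converge pointwise to $g'(u)$.

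A subsequence converges, weakly in $H^s_{B_1}$ and strongly in $L^2(B_1)$, to some $w\ne0$ with zero average and $\Q_u(w)\le0$. Since $w$ changes sign in $B_1$, we get $\Q_u(|w|)<\Q_u(w)\le0$.
\end{proof}

\section{The distance of the peak and proof of Theorem~\ref{thm:distance}}\label{sec:distance}

From now on $\Omega$ is of class $C^2$ and $\Pi:=\{x_n>0\}$. Given $P\in\partial\Omega$, possibly depending on $\e$, the \emph{blow-up at $P$} is the set $D$ obtained by rotating $(\Omega-P)/\e$ so that the inner normal at the origin is $e_n$. We put $\J_D(\psi):=N_D(\psi)/\|\psi\|^2_{L^{p+1}(D)}$, and likewise for $\Pi$ and $\R^n$. Let
\[
S_\e:=\inf_{H^s_D}\J_D,\qquad S_\Pi:=\inf_{H^s_\Pi\cap L^2(\R^n)}\J_\Pi,\qquad S_{\R^n}:=\inf_{H^s(\R^n)}\J_{\R^n}.
\]
The number $S_\e$ does not depend on $P$. In the new coordinates, $u_\e$ becomes a Neumann solution $v=v_\e$ of $\Ds v+v=v^p$ in $D$, with
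\begin{equation}\label{eq:level}
N_D(v)=\int_Dv^{p+1}=S_\e^q,\qquad q:=\frac{p+1}{p-1}.
\end{equation}

To flatten the boundary, let $R:=\delta_0/\e$, with $\delta_0=\delta_0(\Omega)>0$ small and fixed. Cutting off the local graph of $\partial D$, we find $\gamma\colon\R^{n-1}\to\R$ with
\[
\gamma(0)=0,\qquad\nabla\gamma(0)=0,\qquad|\nabla\gamma|\le\tfrac1{10},\qquad|D^2\gamma|\le C\e,
\]
such that $\Phi(x):=x+\gamma(x')e_n$ satisfies $\Phi^{-1}(D)\cap B_{7R}=\Pi\cap B_{7R}$. The map $\Phi$ preserves volume. Hence, if $\psi$ is supported in $B_{3R}$, the Lebesgue norms of $\psi$ in $\Pi$ equal those of $\psi\circ\Phi^{-1}$ in $D$, and
\begin{equation}\label{eq:diff}
\E_D(\psi\circ\Phi^{-1})-\E_\Pi(\psi)=\frac12\iint_{\R^{2n}}\big(\psi(x)-\psi(y)\big)^2G(x,y)\,dx\,dy,
\end{equation}
where $G(x,y):=\chi_{Q_D}(\Phi(x),\Phi(y))K(\Phi(x)-\Phi(y))-\chi_{Q_\Pi}(x,y)K(x-y)$. The bounds on $\gamma$ give
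\begin{equation}\label{eq:G}
|G(x,y)|\le C\min\{\e|x|+\e|y|,1\}K(x-y),\qquad G=0\ \text{ in }(B_{7R})^2\setminus Q_\Pi.
\end{equation}
The constants are uniform in $P$.

\begin{lemma}\label{lem:levels}
We have $\limsup_{\e\searrow0}S_\e\le S_\Pi<S_{\R^n}$.
\end{lemma}

\begin{proof}
A standard cutoff $\zeta$ at scale $\rho$ satisfies $\E_\Pi(\zeta\psi)^{1/2}\le\E_\Pi(\psi)^{1/2}+C\rho^{-s}\|\psi\|_{L^2(\R^n)}$. So $S_\Pi$ can be computed on compactly supported functions. For a fixed such $\psi$, the right-hand side of~\eqref{eq:diff} tends to zero by~\eqref{eq:G}: dominated convergence applies on $Q_\Pi$, and the rest is $O(R^{-2s})$. This proves the first inequality.

The infimum $S_{\R^n}$ is attained by a positive function $w_0$ which vanishes at infinity, see~\cite{FLS16}. Normalise it so that $N_{\R^n}(w_0)=\int w_0^{p+1}=S_{\R^n}^q$. Let $a_L$ and $b_L$ be the integrals of $w_0^2$ and $w_0^{p+1}$ over $\{x_n<-L\}$. As $L\to+\infty$ we have $0<a_L\to0$ and $b_L=o(a_L)$. Hence, for large $L$,
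\[
S_\Pi\le\J_\Pi\big(w_0(\cdot-Le_n)\big)\le\frac{S_{\R^n}^q-a_L}{(S_{\R^n}^q-b_L)^{2/(p+1)}}<S_{\R^n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
By Lemma~\ref{lem:levels}, the quantities in~\eqref{eq:level} are bounded. Since $|D|\to+\infty$, the solution $v$ is nonconstant for small $\e$. We claim that
\begin{equation}\label{eq:sup}
1\le M:=\sup v\le C.
\end{equation}
The lower bound follows from $\int_Dv^2\le\int_Dv^{p+1}$. The upper bound is Moser's iteration. By scaling, the Sobolev inequality with exponent $2^*:=\frac{2n}{n-2s}$ holds in $D$ uniformly for $\e\le1$. Testing with truncations of $v^{2\beta-1}$, for $\beta\ge1$, gives
\[
\|v^\beta\|^2_{L^{2^*}(D)}\le C\beta\int_Dv^{2\beta+p-1}.
\]
We iterate with $\beta_0=1$ and $2\beta_{j+1}+p-1=2^*\beta_j$. Since $p+1<2^*$, the numbers $\beta_j$ grow like $(2^*/2)^j$, and~\eqref{eq:sup} follows.

By Theorem~\ref{thm:hot}, $M$ is attained in $D$. Let $X_\e\in D$ be any maximum point and set $t_\e:=\dist(X_\e,\partial D)$. We have to show that $c\le t_\e\le C$.

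Suppose that $t_\e\to+\infty$ along a sequence. By interior estimates, a subsequence of $v(X_\e+\cdot)$ converges locally uniformly to a solution $v_\infty$ in $\R^n$ with $v_\infty(0)\ge1$. By Fatou's Lemma and Lemma~\ref{lem:levels}, $v_\infty\in H^s(\R^n)$ and $\int v_\infty^{p+1}<S_{\R^n}^q$. But testing the equation with $v_\infty$ gives $N_{\R^n}(v_\infty)=\int v_\infty^{p+1}$, whence $\int v_\infty^{p+1}\ge S_{\R^n}^q$. This contradiction shows that $t_\e\le C$.

For the lower bound we may assume that $t_\e\le1$. Since $M\ge1$ and $\|v\|_{L^2(D)}\le C$, we can fix $L$ such that $\int_{D\cap B_L(X_\e)}(M-v)\ge1$ for small $\e$. Then~\eqref{eq:ext} and~\eqref{eq:kappa} give
\[
M-v(z)\ge c\dist(z,\partial D)^{2s}\qquad\text{for }z\in D^c\cap B_1(X_\e).
\]
Evaluating the equation at $X_\e$ and using~\eqref{eq:log} with $r=1$, we obtain
\[
M^p-M=\int_{\R^n}\big(M-v(z)\big)K(X_\e-z)\,dz\ge c\log\frac1{t_\e}-C.
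\]
By~\eqref{eq:sup}, this gives $t_\e\ge c$.
\end{proof}

\section{The energy expansion and proof of Theorem~\ref{thm:curv}}\label{sec:curv}

Here $s\le1/2$, and $\e\searrow0$ along a sequence. Let $\omega:=\e^{2s}$ if $s<1/2$ and $\omega:=\e|\log\e|$ if $s=1/2$. In both cases $\e=o(\omega)$ and $\e^{2s}=O(\omega)$. If $D$ is the blow-up at $P$, we define
\[
h_\e(P):=\int_{B_1^c}(\chi_{D^c}-\chi_D)K=\e^{2s}\int_{B_\e(P)^c}\big(\chi_{\Omega^c}(y)-\chi_\Omega(y)\big)K(P-y)\,dy.
\]
Let $\mathcal H$ be the classical mean curvature. The integral of $\chi_{\Omega^c}-\chi_\Omega$ over $\partial B_r(P)$ equals $c_n\mathcal H(P)r^n+o(r^n)$, uniformly in $P$, with $c_n>0$. Hence, uniformly on $\partial\Omega$,
\begin{equation}\label{eq:h}
\frac{h_\e}\omega\to\mathcal H^{2s}_\Omega\quad\text{if }s<\tfrac12,\qquad\text{and}\qquad\frac{h_\e}\omega\to c_n\mathcal H\quad\text{if }s=\tfrac12.
\end{equation}
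Both limits are continuous functions.

We say that a sequence $\psi=\psi_\e$ is \emph{concentrated with profile $w$} if $\psi$ is supported in $B_{3R}$, converges to $w$ in $L^2(\R^n)$, and satisfies
\begin{equation}\label{eq:conc}
\iint_{Q_\Pi\cap(B_{7R}\setminus B_\rho)^2}\big(\psi(x)-\psi(y)\big)^2K(x-y)\,dx\,dy\le\frac{\sigma(\rho)}{(1+\rho)^{2s}}\qquad\text{for all }\rho\ge0.
\end{equation}
Here and below, $\sigma$ stands for a bounded function, independent of $\e$, which vanishes at infinity.

The next lemma shows that the curvature acts only through the exterior values of the profile.

\begin{lemma}\label{lem:expansion}
Let $D$ be the blow-up at $P=P_\e\in\partial\Omega$, and let $\psi$ be concentrated with profile $w$. Then
\[
\E_D(\psi\circ\Phi^{-1})=\E_\Pi(\psi)-\frac{h_\e(P)}2\int_{\Pi^c}w^2+o(\omega).
\]
\end{lemma}

\begin{proof}
We split the integral in~\eqref{eq:diff} over the set
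\[
F:=\big\{(x,y):|x-y|>1+\min\{|x|,|y|\}\big\}
\]
and its complement.

A pair outside $F$ contributes only if it lies in $Q_\Pi\cap(B_{7R})^2$. We group these pairs according to the dyadic size of $1+\min\{|x|,|y|\}$. By~\eqref{eq:G} and~\eqref{eq:conc}, their contribution is bounded by
\[
C\e\sum_{1\le2^j\le4R}2^{j(1-2s)}\sigma(2^j-1)=o(\omega).
\]

On $F$ we have $|x|+|y|\le3|x-y|$. So $|G(x,y)|\le Ck(x-y)$ there, where
\[
k(z):=\min\{\e|z|,1\}K(z)\chi_{B_1^c}(z),\qquad\|k\|_{L^1}\le C\omega,\qquad\|k\|_{L^\infty}\le\e.
\]
The contribution of $F$ equals
\[
\int_{\R^n}\psi^2a_\e-\iint_F\psi(x)\psi(y)G(x,y)\,dx\,dy,\qquad\text{with }\ a_\e(x):=\int_{\{y:(x,y)\in F\}}G(x,y)\,dy.
\]
For every $L>0$, the double integral is bounded in absolute value by
\[
C\e\|\psi\|^2_{L^1(B_L)}+C\omega\|\psi\|_{L^2(\R^n)}\|\psi\|_{L^2(B_L^c)}.
\]
Since $\psi$ converges in $L^2(\R^n)$, it is therefore $o(\omega)$. Moreover $|a_\e|\le C\omega$. By dominated convergence, it remains to prove that, for each fixed $x\notin\partial\Pi$,
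\begin{equation}\label{eq:a}
a_\e(x)=-\tfrac12h_\e(P)\chi_{\Pi^c}(x)+O(\e),
\end{equation}
with a constant that may depend on $x$.

Let $x_n>0$. By~\eqref{eq:G}, up to an error $O(\e)$ we may integrate $G(x,\cdot)$ over $B_1(x)^c$. Since $\Phi$ preserves volume,
\[
a_\e(x)=\int_{\Phi(B_1(x))^c}K(\Phi(x)-y)\,dy-\int_{B_1^c}K+O(\e).
\]
This is $O(\e)$, because $\Phi(B_1(x))$ and $B_1(\Phi(x))$ differ only within a spherical shell of width $O(\e)$.

Let $x_n<0$. Now, up to an error $O(\e)$, we may integrate over all of $\R^n$. Thus
\[
a_\e(x)=\kappa_D(\Phi(x))-\kappa_\Pi(x)+O(\e)=\int_{\R^n}(\chi_D-\chi_\Pi)(y)K(x-y)\,dy+O(\e).
\]
We have $|(D\triangle\Pi)\cap B_r|\le C\e r^{n+1}$ for all $r>0$, and $|K(x-y)-K(y)|\le C|y|^{-n-2s-1}$ for large $|y|$. Hence the last integral equals $\int_{B_1^c}(\chi_D-\chi_\Pi)K+O(\e)$. By symmetry we can replace $\chi_\Pi$ with $1/2$ here, which gives~\eqref{eq:a}.
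\end{proof}

We next check that Lemma~\ref{lem:expansion} applies to least energy solutions. Fix $\theta\in C^\infty_c(B_{2R},[0,1])$ with $\theta=1$ in $B_R$ and $|\nabla\theta|\le2/R$.

\begin{lemma}\label{lem:profile}
Let $D$ be the blow-up at the point $P_\e\in\partial\Omega$ nearest to $x_\e$. Up to a subsequence, there is a minimiser $w$ for $S_\Pi$, positive in $\{x_n<0\}$, such that $(\theta v)\circ\Phi$ and $\theta w$ are concentrated with profile $w$, and
\begin{equation}\label{eq:cut}
\J_D(\theta v)=S_\e+o(\e^{2s}),\qquad\J_\Pi(\theta w)=S_\Pi+o(\e^{2s}).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:sup} and interior estimates, a subsequence of $v$ converges locally uniformly in $\Pi$ to some $w\ge0$. By Theorem~\ref{thm:distance}, the maximum point stays in a compact subset of $\Pi$, so $w\not\equiv0$. By~\eqref{eq:ext}, $v$ also converges pointwise in $\{x_n<0\}$, to the positive extension of $w$ given by~\eqref{eq:ext} for $\Pi$.

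Let $\ell$ be the diameter of $D$, let $\widetilde v:=v\chi_{B_{2\ell}}$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. From~\eqref{eq:ext} and~\eqref{eq:kappa},
\begin{equation}\label{eq:max}
\widetilde v\le C\mathcal M(v\chi_D)\quad\text{a.e. in }\R^n.
\end{equation}
Hence $\widetilde v$ is bounded in $L^2(\R^n)$, and $w\in L^2(\R^n)$.

For a Lipschitz function $\zeta\colon\R^n\to[0,1]$, testing the equation with $\zeta^2v$ gives
\begin{equation}\label{eq:cacc}
N_D(\zeta v)=\int_D\zeta^2v^{p+1}+I(\zeta),
\end{equation}
where
\[
I(\zeta):=\frac12\iint_{Q_D}v(x)v(y)\big(\zeta(x)-\zeta(y)\big)^2K(x-y)\,dx\,dy.
\]
Take a fixed cutoff $\zeta$ and let $\e\searrow0$, using Fatou's Lemma on the left and dominated convergence on the right. Then let the scale of the cutoff diverge. Since $w\in L^2(\R^n)$, the last term disappears and we get $N_\Pi(w)\le\int_\Pi w^{p+1}$. The definition of $S_\Pi$, Fatou's Lemma, \eqref{eq:level} and Lemma~\ref{lem:levels} now yield
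\[
S_\Pi^q\le N_\Pi(w)\le\int_\Pi w^{p+1}\le\liminf_{\e\searrow0}S_\e^q\le\limsup_{\e\searrow0}S_\e^q\le S_\Pi^q.
\]
So $w$ is a minimiser, $S_\e\to S_\Pi>0$, and no mass is lost in either term of $N_D(v)$. Consequently $v\chi_D\to w\chi_\Pi$ in $L^2(\R^n)$ and in $L^{p+1}(\R^n)$. The right-hand side of~\eqref{eq:max} then converges in $L^2$, and thus $\widetilde v\to w$ in $L^2(\R^n)$. In particular $(\theta v)\circ\Phi\to w$ in $L^2(\R^n)$.

We turn to the tails. Let $1\le\rho\le R$, and suppose that $\zeta$ is constant in $B_\rho$ and that $|\nabla\zeta|\le C/\rho$. The function $\min\{1,|z|^2/\rho^2\}K(z)$ has integral $C\rho^{-2s}$. By Young's inequality, the pairs in $(B_{2\ell})^2$ contribute to $I(\zeta)$ at most $C\rho^{-2s}\|\widetilde v\|_{L^2(B_\rho^c)}$. By~\eqref{eq:far}, the other pairs contribute at most $C\e^{n+2s}\|v\|^2_{L^1(D)}$. This is $o(\e^{2s})$, since convergence in $L^2$ and $|D|\le C\e^{-n}$ imply that $\|v\|_{L^1(D)}=o(\e^{-n/2})$. As $\e\le\delta_0/\rho$, we conclude that
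\begin{equation}\label{eq:I}
I(\zeta)\le\sigma(\rho)\rho^{-2s}.
\end{equation}

If moreover $\zeta=0$ in $B_\rho$ and $\rho$ is large, H\"older's inequality and the convergence in $L^{p+1}$ give
\[
\int_D\zeta^2v^{p+1}\le\|v\|^{p-1}_{L^{p+1}(D\setminus B_\rho)}\,S_\e^{-1}N_D(\zeta v)\le\tfrac12N_D(\zeta v).
\]
Hence, by~\eqref{eq:cacc} and~\eqref{eq:I},
\begin{equation}\label{eq:tail}
N_D(\zeta v)\le2\sigma(\rho)\rho^{-2s}.
\end{equation}

Let $\zeta_\rho$ vanish in $B_\rho$ and equal $1$ outside $B_{2\rho}$, with $|\nabla\zeta_\rho|\le2/\rho$. Since $\Phi$ is uniformly bi-Lipschitz, \eqref{eq:tail} with $\zeta=\theta\zeta_\rho$ gives~\eqref{eq:conc} for $(\theta v)\circ\Phi$ and large $\rho$, after renaming $\sigma$. For bounded $\rho$, \eqref{eq:conc} follows from the bound on $N_D(\theta v)$ given by~\eqref{eq:cacc}.

Next, \eqref{eq:sup} and~\eqref{eq:tail} with $\zeta=\zeta_{R/2}$ show that $\int_{D\setminus B_R}v^{p+1}=o(\e^{2s})$. Using~\eqref{eq:cacc} and~\eqref{eq:I} with $\zeta=\theta$, we see that both $N_D(\theta v)$ and $\int_D(\theta v)^{p+1}$ equal $S_\e^q+o(\e^{2s})$. This is the first identity in~\eqref{eq:cut}.

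Finally, $w$ is a minimiser with $N_\Pi(w)=\int_\Pi w^{p+1}$, so it satisfies~\eqref{eq:cacc} in $\Pi$. It also satisfies~\eqref{eq:I}, by Young's inequality alone. The last three paragraphs therefore apply to $w$, and give the claims on $\theta w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Take a sequence along which $x_\e\to P_0$, so that also $P_\e\to P_0$. Let $w$ be given by Lemma~\ref{lem:profile}, and set
\[
\lambda:=\frac{\int_{\Pi^c}w^2}{2\|w\|^2_{L^{p+1}(\Pi)}}>0.
\]
By Lemma~\ref{lem:expansion} at $P_\e$ and~\eqref{eq:cut},
\[
S_\Pi\le\J_\Pi\big((\theta v)\circ\Phi\big)=S_\e+\lambda h_\e(P_\e)+o(\omega).
\]
Now fix any $P\in\partial\Omega$, and let $D$ and $\Phi$ refer to the blow-up at $P$. Applying Lemma~\ref{lem:expansion} to $\theta w$, we find
\[
S_\e\le\J_D\big((\theta w)\circ\Phi^{-1}\big)=S_\Pi-\lambda h_\e(P)+o(\omega).
\]
Adding the two inequalities gives $h_\e(P)\le h_\e(P_\e)+o(\omega)$. We divide by $\omega$ and conclude by~\eqref{eq:h}.
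\end{proof}

\end{document}
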